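\documentclass[11pt,a4paper,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Gs}{\bar{\mathcal{G}}_{*}}
\newcommand{\dLP}{\mathrm{d}_{LP}}
\newcommand{\Uh}{\widehat{U}}

\begin{document}

\title{Large deviations for marked sparse random graphs:\\ a short proof by replication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baldasso, Oliveira, Pereira, and Reis established a large deviation principle for the
empirical neighborhood distribution of sparse Erd\H{o}s-R\'enyi and uniform random graphs
whose vertices and edges carry i.i.d.\ marks in Polish spaces. We give a short and
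self-contained proof of this result, including the expression of the rate functions in terms
of BC entropy. The main step is an inequality of Fekete type: an exponential rate attained at
one large size is almost attained at all much larger sizes. It follows from one multinomial
identity and Stirling's formula. No earlier large deviation result for graphs is used.

\medskip
\noindent\emph{Keywords and phrases:} large deviations, local topology, sparse random graphs,
BC entropy, method of types.

\noindent MSC 2010: 60F10, 05C80.
\end{abstract}

\section{Introduction}

A process that evolves on a sparse random network sees, from each site, a small piece of the
graph together with the noise attached to that piece. Its rare events are thus tied to the
statistics of marked neighborhoods. The stochastic Kuramoto model is an example: Girsanov's
formula expresses the density of its law through the neighborhoods of a graph whose vertices
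are marked by independent Brownian paths. This led Baldasso, Oliveira, Pereira, and
Reis~\cite{bopr} to study large deviations for graphs with marks in arbitrary Polish spaces.
Their argument builds on the entropy theory of Bordenave and Caputo~\cite{bc} and Delgosha and
Anantharam~\cite{da}. Our goal is to prove the same theorems from scratch, in a few pages.

\bigskip
\noindent\textbf{Main results.}
Fix Polish spaces $\Theta$ and $\Xi$ and laws $\nu\in\mathcal{P}(\Theta)$ and
$\chi\in\mathcal{P}(\Xi\times\Xi)$. A random graph on $[n]=\{1,\dots,n\}$ is marked as follows,
with all choices independent. Each vertex gets a mark with law $\nu$. Each edge gets a pair of
marks with law $\chi$, and a fair coin decides which of its two orientations receives the first
one. The empirical neighborhood distribution of a marked graph $G$ on $[n]$ is
\[
U(G)=\frac1n\sum_{v=1}^n\delta_{[G(v),v]},
\]
where $[G(v),v]$ is the marked component of $v$, rooted at $v$. All large deviation principles
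below have speed $n$ and hold in the topology of local weak convergence.

\begin{theorem}\label{t:uniform}
Let $G_n$ be a uniform graph on $[n]$ with $m_n$ edges, marked as above, where
$2m_n/n\to d\in[0,\infty)$. Then $U(G_n)$ satisfies a large deviation principle with a good
rate function $\bar I^u_d$, which depends on $(m_n)$ only through $d$. It is given
by~\eqref{eq:limit}.
\end{theorem}

Write $\deg(\mu)$ for the mean degree of the root under $\mu$, and set
$\psi_d(x)=\frac12\big(x\log\frac xd-x+d\big)$.

\begin{theorem}\label{t:er}
Let $d>0$ and let $G_n$ be the Erd\H{o}s-R\'enyi graph $G(n,d/n)$, marked as above. Then
$U(G_n)$ satisfies a large deviation principle with the good rate function
\begin{equation}\label{eq:er}
\bar I^{\rm ER}_d(\mu)=\bar I^u_{\deg(\mu)}(\mu)+\psi_d(\deg(\mu)),
\end{equation}
read as $+\infty$ when $\deg(\mu)=\infty$. This function is also given by~\eqref{eq:limit}.
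\end{theorem}

These are Theorems 1.1 and 1.2 of~\cite{bopr}, with the same rate functions. Apart from
Stirling's formula and its usual consequences for binomial and multinomial laws, we only use
the two textbook facts on large deviations quoted in Appendix~\ref{app}.

\subsection{Proof overview}

\noindent\textbf{Replication.}
The delicate part of the existing proof is the lower bound. Given a limit law $\mu$, one has to
construct enough simple graphs, without short cycles, whose neighborhoods approximate $\mu$.
We do not construct graphs from $\mu$. We take statistics that do occur at some size $n$ and
ask for the same statistics at size $\ell n$.

To do so, we pass to a multigraph with independent edges and replace each neighborhood by its
tree of non-backtracking walks, truncated so that only finitely many trees appear. These trees
are the unique solution of a system of local equations. Color each edge by the two trees seen
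from it. Each vertex can then check its own equations by looking at the colors of its edges, so
every way of gluing the same colored stars gives the same trees, \emph{whatever cycles it
creates}. The probability of a given list of stars is therefore an explicit ratio of factorials.
By Stirling's formula, multiplying the list by $\ell$ raises this probability essentially to the
power $\ell$. This is Lemma~\ref{l:replication}.

\bigskip
\noindent\textbf{Approximation.}
Loops, repeated edges, short cycles, large degrees, and the discretization of the marks are
handled together in Lemma~\ref{l:approx}. They affect few neighborhoods, except on an event of
probability $e^{-Ln}$ with $L$ as large as we please. Such an error can be subtracted from the
lower bound, so we never need to know the probability that a colored configuration model has
large girth. The two lemmas give the large deviation principle in Theorem~\ref{t:uniform},
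directly for Polish marks.

\bigskip
\noindent\textbf{Conditioning.}
One conditioning lemma completes the proof. Applied to the number of edges, it gives
Theorem~\ref{t:er}. Applied to the numbers of marks of each kind, it gives the expression of the
rate function through BC entropy.

\subsection{Related works}

Bordenave and Caputo~\cite{bc} proved the large deviation principle for unmarked graphs, and
Delgosha and Anantharam~\cite{da} extended their entropy to finitely many marks. These proofs
use a colored configuration model, the asymptotic probability that it has no short cycles, and
unimodular Galton-Watson trees with prescribed neighborhoods. The proof in~\cite{bopr} starts
from the main theorem of~\cite{da} and adds two mixture arguments and a discretization.
Graphs with given degrees are considered by Backhausz, Bordenave, and Szegedy~\cite{bbs} and by
Baldasso, Pereira, and Reis~\cite{bpr}.

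More recent papers look for tractable forms of the rate function. Ramanan and
Yasodharan~\cite{ry} write it as a sum of relative entropies when the mark spaces are finite.
Bordenave, Guionnet, and Male~\cite{bgm} treat Euclidean edge marks, and Chen, Ramanan, and
Yasodharan~\cite{cry} treat Polish marks for neighborhoods of depth one. We do not recover these
formulas, nor the formula of~\cite{bc,da} for BC entropy as a limit of Shannon entropies. They
are not part of Theorems~\ref{t:uniform} and~\ref{t:er}.

Most of our ingredients have a history. Coloring edges by the subtrees on their two sides is the
central idea of~\cite{bc}, where the facts that small sets have small total degree and that
short cycles are superexponentially rare are also used. Comparing graphs through their trees of
walks goes back at least to Angluin~\cite{angluin}. Exact counts followed by Stirling's formula
underlie Bowen's work on the $f$-invariant~\cite{bowen}, and Doku-Amponsah and
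M\"orters~\cite{dm} apply the method of types to colored stars of unbounded degree. The
discretization of the marks comes from~\cite{bopr}. Obtaining a rate function by comparing
different sizes is the method of Ruelle and Lanford~\cite{lanford}. The contribution of this
paper is the replication inequality, together with the observation that it makes the
construction of graphs from a limit law unnecessary.

\section{Notation}

\subsection{Local weak convergence}

Fix complete metrics on $\Theta$ and $\Xi$. A marked graph is a simple, locally finite graph with
a mark in $\Theta$ on each vertex and a mark in $\Xi$ on each oriented edge. The $h$-ball of a
vertex is the subgraph induced by the vertices within distance $h$ of it. Let $\Gs$ be the set of
connected rooted marked graphs, up to isomorphism. The distance between two of its elements is
the infimum of $\frac1{1+h}+\delta$ over the pairs $(h,\delta)$ for which some rooted isomorphism
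between the underlying $h$-balls moves every mark by less than $\delta$.

The space $\Gs$ is complete and separable (see~\cite{al,bopr}), and hence so is
$\mathcal{P}(\Gs)$ with the L\'evy-Prokhorov metric $\dLP$. We write $B_\delta(\mu)$ for its open
balls. For random elements $X_n$ of $\mathcal{P}(\Gs)$, put
\begin{equation}\label{eq:local}
\Lambda^+(\mu)=\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\log\P\big(X_n\in B_\delta(\mu)\big),
\end{equation}
and define $\Lambda^-(\mu)$ in the same way with $\liminf$.

\subsection{Review of BC entropy}\label{s:bc}

This subsection is needed only to state the rate functions. Suppose that $\Theta$ and $\Xi$ are
finite. Let $\Pi(\mu)$ be the law of the mark of the root $o$ under $\mu$. Let
$\vec{\deg}(\mu)$ be the matrix whose $(x,x')$ entry is the mean number of neighbors $v$ of $o$
such that $(v,o)$ has mark $x$ and $(o,v)$ has mark $x'$. For a marked graph $G$ on $[n]$, the
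pair $(\Pi,\vec{\deg})(U(G))$ records how many vertices carry each mark and how many edges carry
each unordered pair of marks.

Let $Q\in\mathcal{P}(\Theta)$ and let $\vec d\neq0$ be a symmetric non-negative matrix. A sequence
$z_n\to(Q,\vec d\,)$ is \emph{adapted} if it vanishes in the coordinates where its limit does and
the set $\mathcal{G}_n(z_n)$ of marked graphs $G$ on $[n]$ with $(\Pi,\vec{\deg})(U(G))=z_n$ is
nonempty for large $n$. Such sequences exist, by rounding. If $m_n$ is the number of edges of
these graphs, the BC entropy of~\cite{da} is
\[
\Sigma_{\vec d,Q}(\mu)=\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n
\Big(\log\big|\{G\in\mathcal{G}_n(z_n):U(G)\in B_\delta(\mu)\}\big|-m_n\log n\Big).
\]
It is proved in~\cite{da} that this value does not depend on the adapted sequence. We will not
use that theorem: in the case we need, it comes out of Section~\ref{s:rates}.

An element of $\mathcal{G}_n(z_n)$ is specified by choosing the graph, placing the vertex marks,
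placing the unordered pairs, and orienting the pairs of distinct marks. Stirling's formula then
gives $\log|\mathcal{G}_n(z_n)|=m_n\log n+nH(Q)+ns(\vec d\,)+o(n)$, where $H$ is the Shannon
entropy and $s(\vec d\,)=\frac12\sum_{x,x'}(d_{x,x'}-d_{x,x'}\log d_{x,x'})$. Consequently,
\begin{equation}\label{eq:IdQ}
I_{\vec d,Q}(\mu):=H(Q)+s(\vec d\,)-\Sigma_{\vec d,Q}(\mu)
\end{equation}
equals $-\Lambda^+(\mu)$ when $X_n$ is the empirical neighborhood distribution of a uniform
element of $\mathcal{G}_n(z_n)$.

\subsection{Projections}

Fix Borel maps $\pi_k:\Theta\to\Theta$ and $\pi_k:\Xi\to\Xi$ with finite ranges that converge to
the identity in probability, under $\nu$ and under both marginals of $\chi$. For instance, send
each point to the nearest of the first $k$ terms of a dense sequence. The projections attached
to the good tagged partitions of~\cite{bopr} are another admissible choice. A superscript $k$ on
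a marked graph means that $\pi_k$ has been applied to all of its marks.

\section{Proof preparation}

\subsection{The models}

Consider an infinite list of edges $i=1,2,\dots$. Edge $i$ consists of the two half-edges $(i,1)$
and $(i,2)$, and $\bar a$ denotes the partner of the half-edge $a$. We make the following
independent choices. Each half-edge $a$ has a uniform endpoint $w_a\in[n]$. Each edge has marks
$(\xi_{i,1},\xi_{i,2})$ with law $\chi$, where $\xi_a$ marks the orientation from $w_a$ to
$w_{\bar a}$. Each vertex has a mark $\tau_v$ with law $\nu$.

Let $M_{n,m}$ be the marked multigraph on $[n]$ formed by the first $m$ edges. The degree of a
vertex is the number of half-edges attached to it. An edge is \emph{discarded} if it is a loop or
joins the same two vertices as an earlier edge. Let $G_{n,m}$ be formed by the first $m$ edges
that are not discarded. By symmetry, $G_{n,m}$ is the marked uniform graph with $m$ edges. The
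marked Erd\H{o}s-R\'enyi graph is $G_{n,E_n}$, where $E_n$ is an independent
$\mathrm{Binomial}\big(\binom n2,\frac dn\big)$ variable. Markov's inequality gives
\begin{equation}\label{eq:edges}
\P(E_n>An)\le e^{-An}\,\mathbb{E}\big[e^{E_n}\big]\le e^{-(A-d)n}.
\end{equation}

\subsection{Unfoldings}

Fix integers $h,\Delta\ge1$ and a marked multigraph $M$ on $[n]$. Let $D(v)$ be the set of
half-edges at $v$. Suppose that a rooted marked tree $t_b$ is assigned to each half-edge $b$. For
$D\subset D(v)$, define a tree $\langle v,D\rangle$ as follows. Its root has mark $\tau_v$. If
$\deg(v)>\Delta$, the root has no children. Otherwise, for each $b\in D$, join the root to the
root of a copy of $t_{\bar b}$ by an edge with outward mark $\xi_b$ and inward mark
$\xi_{\bar b}$. Finally, delete everything beyond depth $h$. Consider the equations
\begin{equation}\label{eq:fixed}
t_a=\big\langle w_a,\,D(w_a)\setminus\{a\}\big\rangle\qquad\text{for every half-edge $a$},
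\end{equation}
where trees are taken up to isomorphism. The root mark of the right-hand side does not depend on
the trees $t_b$, and its part up to depth $j+1$ depends only on their parts up to depth $j$. By
induction on $j$, the system~\eqref{eq:fixed} has \emph{exactly one} solution. Using this
solution, set
\[
\hat t_v=\langle v,D(v)\rangle,\qquad\Uh(M)=\frac1n\sum_{v=1}^n\delta_{\hat t_v}.
\]
In words, $\hat t_v$ is the tree of non-backtracking walks from $v$, stopped after $h$ steps or at
a vertex of degree larger than $\Delta$. We will use two immediate properties.
\begin{enumerate}[(U1)]
\item If the $h$-ball of $v$ is a tree and its vertices have degree at most $\Delta$ in $M$, then
$\hat t_v$ is this ball.
\item If the marks lie in given finite sets, then all $t_a$ and $\hat t_v$ lie in a finite set
$\mathcal{T}$ that does not depend on $M$. In particular, $\Uh(M)$ lies in the compact set
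$\mathcal{P}(\mathcal{T})$.
\end{enumerate}

\subsection{The two main lemmas}

\begin{lemma}[Approximation]\label{l:approx}
Given $A,L>0$ and $\epsilon\in(0,1)$, there are $h,\Delta\ge1$ and $\eta>0$ with the following
property. For all large $n$, outside an event of probability at most $e^{-Ln}$ that depends only
on the endpoints $(w_a)$, the statements below hold for all $m,m'\le An$ with $|m-m'|\le\eta n$.
\begin{enumerate}[(a)]
\item The degrees in $G_{n,m}$ that exceed $\Delta$ add up to at most $\epsilon n$.
\item Take any two markings of the vertices and half-edges. Suppose that at most $\eta n$ vertices
and edges of $G_{n,m}$ carry a mark on which they differ by more than $\epsilon/2$. Let $G$ be
$G_{n,m}$ with the first marking, and let $G'$ and $M'$ be $G_{n,m'}$ and $M_{n,m'}$ with the
second. Then $U(G')$ and $\Uh(M')$ are within distance $\epsilon$ of $U(G)$.
\end{enumerate}
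\end{lemma}

\begin{cor}\label{c:approx}
Given $A,L>0$ and $\epsilon\in(0,1)$, there are $h,\Delta,\eta$ such that, for all large $k$, all
large $n$, and all $m,m'\le An$ with $|m-m'|\le\eta n$,
\begin{align}
\P\big(\dLP(U(G_{n,m}),\Uh(M^k_{n,m'}))>\epsilon\big)&\le e^{-Ln},\label{eq:close1}\\
\P\big(\dLP(U(G_{n,m}),U(G^k_{n,m}))>\epsilon\big)&\le e^{-Ln}.\label{eq:close2}
\end{align}
\end{cor}

\begin{proof}
Apply Lemma~\ref{l:approx}, with $L+1$ in place of $L$, to the original marking and its
projection. Given the endpoints, each vertex and edge of $G_{n,m}$ independently has a mark moved
by more than $\epsilon/2$ with probability at most $q_k$, where $q_k\to0$. By
Lemma~\ref{l:binomial}, the hypothesis of (b) fails with probability at most
$2^{(A+1)n}q_k^{\eta n}$. This is below $e^{-(L+1)n}$ for large $k$.
\end{proof}

\begin{lemma}[Replication]\label{l:replication}
Suppose that $\nu$ and $\chi$ have finite supports, and fix $h$, $\Delta$, and $A$. There is a
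sequence $\gamma_n\to0$ such that, for all $n$, all $m\le An$, and all open sets
$O\subset\mathcal{P}(\Gs)$,
\[
\liminf_{n'\to\infty}\frac1{n'}\log\P\big(\Uh(M_{n',\,m\lfloor n'/n\rfloor})\in O\big)
\;\ge\;\frac1n\log\P\big(\Uh(M_{n,m})\in O\big)-\gamma_n .
\]
\end{lemma}

These lemmas are proved in Sections~\ref{s:approx} and~\ref{s:replication}.

\subsection{Rate functions}

Suppose first that $\Theta$ and $\Xi$ are finite. Let $H(\cdot|\cdot)$ denote relative entropy,
and put $\bar\chi(x,x')=\frac12(\chi(x,x')+\chi(x',x))$. For $d>0$, define
\begin{equation}\label{eq:finite}
I^u_d(\mu)=I_{\vec{\deg}(\mu),\Pi(\mu)}(\mu)
+\frac d2H\Big(\tfrac1d\vec{\deg}(\mu)\,\Big|\,\bar\chi\Big)+H(\Pi(\mu)|\nu)
\end{equation}
if $\vec{\deg}(\mu)$ is symmetric and $\deg(\mu)=d$, and $I^u_d(\mu)=\infty$ otherwise. For $d=0$,
the first two terms of~\eqref{eq:finite} are read as zero. Let
$I^{\rm ER}_d(\mu)=I^u_{\deg(\mu)}(\mu)+\psi_d(\deg(\mu))$, with value $\infty$ if
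$\deg(\mu)=\infty$.\footnote{In~\cite{bopr}, the middle term of~\eqref{eq:finite} is written with
unordered pairs of marks. The two forms agree when $\chi_\le$ there is taken to be the law of the
unordered pair. For $I^{\rm ER}_d$ we follow \cite[Theorem~3.2]{bopr}. The variant of $\psi_d$
displayed in Section~3.3 of that paper does not vanish at $d$ and appears to be a misprint.}

For general mark spaces, let $I^{u,k}_d$ and $I^{{\rm ER},k}_d$ be these functions for the finite
sets $\pi_k(\Theta)$ and $\pi_k(\Xi)$ and the projected laws. They are extended by $+\infty$ to the
rest of $\mathcal{P}(\Gs)$. The formula announced in Theorems~\ref{t:uniform} and~\ref{t:er} is
\begin{equation}\label{eq:limit}
\bar I^{\,\star}_d(\mu)=\lim_{\delta\to0}\limsup_{k\to\infty}\inf_{\rho\in B_\delta(\mu)}
I^{\star,k}_d(\rho),\qquad\star\in\{u,{\rm ER}\}.
\end{equation}

\section{From discrete to general spaces}

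\subsection{Proof of the large deviation principle in Theorem~\ref{t:uniform}}\label{s:main}

We check the two hypotheses of Lemma~\ref{l:criterion} for $X_n=U(G_{n,m_n})$. Let $A=d/2+1$.
Hypothesis (ii) follows from~\eqref{eq:close1} and (U2).

For hypothesis (i), fix $\mu$ and $\delta\in(0,1)$, and write $B_\delta=B_\delta(\mu)$. Let
$(\tilde m_n)$ be any sequence with $2\tilde m_n/n\to d$. We claim that
\begin{equation}\label{eq:main}
\liminf_{n\to\infty}\frac1n\log\P\big(U(G_{n,\tilde m_n})\in B_{3\delta}\big)\;\ge\;
\lambda:=\limsup_{n\to\infty}\frac1n\log\P\big(U(G_{n,m_n})\in B_\delta\big).
\end{equation}
Letting $\delta\to0$, this shows that $\Lambda^+=\Lambda^-$ and that their common value depends on
the sequence only through $d$.

We may assume that $\lambda>-\infty$. Let $\lambda'\in(\lambda-1,\lambda)$. Apply
Corollary~\ref{c:approx} with $L=1-\lambda$ and $\epsilon=\delta$, and fix a large $k$.
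By~\eqref{eq:close1},
\[
\limsup_{n\to\infty}\frac1n\log\P\big(\Uh(M^k_{n,m_n})\in B_{2\delta}\big)\ge\lambda .
\]
Let $(\gamma_n)$ be given by Lemma~\ref{l:replication} for the projected laws. We can fix one $n$
such that
\[
\frac1n\log\P\big(\Uh(M^k_{n,m_n})\in B_{2\delta}\big)-\gamma_n>\lambda'
\qquad\text{and}\qquad\Big|\frac{m_n}n-\frac d2\Big|<\min\{\eta,1\}.
\]
Put $m'=m_n\lfloor n'/n\rfloor$. For all large $n'$, Lemma~\ref{l:replication} gives
$\P(\Uh(M^k_{n',m'})\in B_{2\delta})\ge e^{\lambda'n'}$. Moreover, $m',\tilde m_{n'}\le An'$ and
$|m'-\tilde m_{n'}|\le\eta n'$. A second use of~\eqref{eq:close1} yields
\[
\P\big(U(G_{n',\tilde m_{n'}})\in B_{3\delta}\big)\ge e^{\lambda'n'}-e^{(\lambda-1)n'} .
\]
Letting $n'\to\infty$ and then $\lambda'\uparrow\lambda$ proves~\eqref{eq:main}. The large deviation
principle follows, with the good rate function $\bar I^u_d=-\Lambda^\pm$.\qed

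\subsection{Proof of the approximation result}\label{s:approx}

We now prove Lemma~\ref{l:approx}. Let $h=\lceil2/\epsilon\rceil$, $r=\lfloor(A+1)n\rfloor$, and
$M=M_{n,r}$. All three graphs in the statement will be subgraphs of $M$.

\medskip
\textit{First step: small sets have small neighborhoods.}
Let $\beta>0$. A set of at most $\alpha n$ vertices receives each of the $2r$ endpoints
independently with probability at most $\alpha$. By Lemma~\ref{l:binomial}, the probability that
some such set has total degree above $\beta n/2$ is at most $2^{n+2r}\alpha^{\beta n/2}$. For a
small enough $\alpha\le\beta/2$, this is at most $e^{-(L+1)n}$. Outside this event, each such set
together with its neighbors has at most $\beta n$ vertices.

Apply this $h$ times, starting from $\beta=\epsilon$ and using each $\alpha$ as the next $\beta$.
We obtain $\alpha\in(0,1)$ such that, except with probability $he^{-(L+1)n}$,
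\begin{equation}\label{eq:expansion}
\begin{gathered}
\text{every $S\subset[n]$ with $|S|\le\alpha n$ has total degree at most $\epsilon n$ in $M$,}\\
\text{and at most $\epsilon n$ vertices are within distance $h$ of $S$ in $M$.}
\end{gathered}
\end{equation}
Set $\Delta=\lceil4(A+1)/\alpha\rceil$ and $\eta=\alpha/16$. At most $2r/\Delta\le\alpha n/2$
vertices have degree above $\Delta$ in $M$.

\medskip
\textit{Second step: few edges close short cycles.}
Call edge $i\le r$ \emph{defective} if it is discarded, or if its endpoints are joined in
$M_{n,i-1}$ by a path of length at most $2h$ whose vertices all have degree at most $\Delta$ in
$M_{n,i-1}$. From any vertex, such paths reach at most $(\Delta+1)^{2h}$ vertices. Given the
earlier edges, edge $i$ is thus defective with probability at most
\[
\frac1n+\frac{2r}{n^2}+\frac{(\Delta+1)^{2h}}n\le\frac Kn,
\]
where $K$ does not depend on $n$. By Lemma~\ref{l:binomial}, there are more than $\eta n$ defective
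edges with probability at most $2^r(K/n)^{\eta n}$, which is below $e^{-(L+1)n}$ for large $n$.

\medskip
\textit{Third step: conclusion.}
The events excluded so far have total probability at most $(h+1)e^{-(L+1)n}\le e^{-Ln}$ for large
$n$. We work outside them. Since at most $\eta n$ edges of $M$ are discarded, $G_{n,m}$ only uses
edges $i\le m+\eta n$, and so it is a subgraph of $M$. The same holds for $m'$. Part (a) follows
from~\eqref{eq:expansion}, applied to the vertices of degree above $\Delta$ in $M$.

For part (b), let $S$ consist of
\begin{itemize}
\item the vertices of degree above $\Delta$ in $M$;
\item the endpoints of the defective edges;
\item the endpoints of the edges $i$ with $\min\{m,m'\}<i\le\max\{m,m'\}+\eta n$;
\item the vertices, and the endpoints of the edges of $G_{n,m}$, on which the two markings differ
by more than $\epsilon/2$.
\end{itemize}
Then $|S|\le(\alpha/2+2\eta+4\eta+2\eta)n=\alpha n$. An edge of $M$ with no endpoint in $S$ belongs
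either to all of $G$, $G'$, $M'$ or to none of them.

Let $v$ be at distance more than $h$ from $S$ in $M$. Its $h$-ball in $M$ is a tree. Indeed, it
would otherwise contain a cycle of length at most $2h+1$, possibly a loop or a double edge, and
the edge of largest index on this cycle would be defective. It follows that the $h$-balls of $v$
in $G$, $G'$, and $M'$ are one and the same tree, that the degrees of its vertices are at most
$\Delta$, and that the two markings are within $\epsilon/2$ on it. By (U1), both $[G'(v),v]$ and
the tree $\hat t_v$ of $M'$ are within $\frac1{1+h}+\frac\epsilon2<\epsilon$ of $[G(v),v]$.
By~\eqref{eq:expansion}, this holds for all but $\epsilon n$ vertices $v$, which proves (b).\qed

\section{Replication for discrete marks}\label{s:replication}

This section proves Lemma~\ref{l:replication}. We may take $\Theta$ and $\Xi$ finite. Let
$\mathcal{T}$ be as in (U2), and let $C=\Xi^2\times\mathcal{T}^2$ be the finite set of
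\emph{colors}.

\medskip
\textit{First step: stars and profiles.}
A \emph{configuration} with $n$ vertices and $m$ edges is any choice of vertex marks $\tau_v$,
endpoints $w_a$, and edge colors $(\xi_{i,1},\xi_{i,2},t_{i,1},t_{i,2})\in C$. It is
\emph{consistent} if~\eqref{eq:fixed} holds. Since~\eqref{eq:fixed} has exactly one solution,
consistent configurations are in bijection with the outcomes $(\tau,w,\xi)$ that define $M_{n,m}$.

The \emph{star} $\sigma$ of a vertex $v$ consists of its mark and of the numbers $\sigma_{c,j}$, for
$c\in C$ and $j\in\{1,2\}$, of half-edges $(i,j)$ at $v$ such that edge $i$ has color $c$. The
\emph{profile} $N=(N_\sigma)$ of a configuration counts the vertices with each star. It determines
the number $m_c=\sum_\sigma N_\sigma\sigma_{c,1}=\sum_\sigma N_\sigma\sigma_{c,2}$ of edges of each
color.

The star of $v$ lists $\tau_v$ and the quadruples $(\xi_b,\xi_{\bar b},t_b,t_{\bar b})$ for
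$b\in D(v)$. It therefore determines $\hat t_v$, and it determines whether~\eqref{eq:fixed} holds
for the half-edges at $v$. Hence, if $N$ is the profile of a consistent configuration, then for
every $\ell\ge1$, \emph{all configurations with profile $\ell N$ are consistent and have the same
value of $\Uh$}. We denote this value by $\Uh(N)$.

\medskip
\textit{Second step: the probability of a profile.}
Let $N$ be the profile of a consistent configuration. To specify a configuration with profile $N$,
assign the stars to the vertices, in $n!/\prod_\sigma N_\sigma!$ ways, and the colors to the edges,
in $m!/\prod_cm_c!$ ways. Then, for each pair $(c,j)$, distribute the corresponding $m_c$ half-edges
among the vertices as the stars prescribe, in $m_c!/\prod_\sigma(\sigma_{c,j}!)^{N_\sigma}$ ways.
All these configurations are consistent and equally likely. So $M_{n,m}$ has profile $N$ with
probability
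\begin{equation}\label{eq:count}
p(N)=\frac{n!\;m!\;\prod_cm_c!}{n^{2m}\,\prod_\sigma N_\sigma!}\;W(N),\qquad
W(N)=\prod_\sigma\bigg(\frac{\nu(\sigma)}{\prod_{c,j}\sigma_{c,j}!}\bigg)^{N_\sigma}
\prod_c\chi(c)^{m_c},
\end{equation}
where $\nu(\sigma)$ and $\chi(c)$ are the probabilities of the marks in $\sigma$ and in $c$. The same
formula gives the probability $p(\ell N)$ that $M_{\ell n,\ell m}$ has profile $\ell N$.

Suppose that $p(N)>0$. Let $\tilde p(N)$ be obtained by replacing each factorial $x!$ in the first
fraction of~\eqref{eq:count} by $(x/e)^x$, with $0^0=1$. We have
$\tilde p(\ell N)=\tilde p(N)^\ell$, because $W(\ell N)=W(N)^\ell$ and the exponent of $\ell$ in that
fraction is $\ell(n+m+m-2m-n)=0$. Now use $(x/e)^x\le x!\le e(x+1)(x/e)^x$. For fixed $N$, these
bounds give $\log p(\ell N)=\ell\log\tilde p(N)+O(\log\ell)$ as $\ell\to\infty$. Since the numerator
contains only $|C|+2$ factorials, they also give
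\begin{equation}\label{eq:replicate}
\lim_{\ell\to\infty}\frac1\ell\log p(\ell N)=\log\tilde p(N)
\ge\log p(N)-(|C|+2)\log\big(e(n+m+1)\big).
\end{equation}

\medskip
\textit{Third step: there are few profiles.}
Let $R_n$ be the number of profiles with $n$ vertices and at most $An$ edges. With
$|\sigma|=1+\sum_{c,j}\sigma_{c,j}$, each of them satisfies
$\sum_\sigma N_\sigma|\sigma|\le(2A+1)n$. For $y\in(0,1)$, it follows that
\[
R_n\,y^{(2A+1)n}\le\prod_\sigma\frac1{1-y^{|\sigma|}} .
\]
The product is finite, since $\sum_\sigma y^{|\sigma|}=|\Theta|\,y(1-y)^{-2|C|}$, and it does not
depend on $n$. Taking $y$ close to $1$ shows that $\log R_n=o(n)$.

\medskip
\textit{Fourth step: conclusion.}
We may assume that $\P(\Uh(M_{n,m})\in O)>0$. There is a profile $N$ with $\Uh(N)\in O$ and
$p(N)\ge\P(\Uh(M_{n,m})\in O)/R_n$. Given $n'\ge n$, put $\ell=\lfloor n'/n\rfloor$. All endpoints of
$M_{n',\ell m}$ fall in $[\ell n]$ with probability at least $(1+1/\ell)^{-2\ell m}\ge e^{-2m}$. Given
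this, the restriction to $[\ell n]$ is distributed as $M_{\ell n,\ell m}$. If that restriction has
profile $\ell N$, then $\Uh(M_{n',\ell m})$ is within $n/n'$ of $\Uh(N)$ in total variation. As $O$ is
open,
\[
\P\big(\Uh(M_{n',\ell m})\in O\big)\ge e^{-2m}\,p(\ell N)\qquad\text{for all large $n'$}.
\]
By~\eqref{eq:replicate}, the lemma holds with
$n\gamma_n=\log R_n+(|C|+2)\log\big(e(n+An+1)\big)$.\qed

\section{Determining the rate functions}\label{s:rates}

It remains to prove Theorem~\ref{t:er} and formula~\eqref{eq:limit}.

\subsection{Conditioning on the counts}

We treat two settings at once. In both, $d>0$.
\begin{enumerate}
\item[(ER)] $G_n=G_{n,E_n}$, $Z(\mu)=\deg(\mu)$, and $\phi=\psi_d$.
\item[(F)] $\Theta$ and $\Xi$ are finite, $G_n=G_{n,m_n}$ with $2m_n/n\to d$, and
$Z(\mu)=(\Pi(\mu),\vec{\deg}(\mu))$. Here
$\phi(Q,\vec d\,)=H(Q|\nu)+\frac d2H(\vec d/d\,|\,\bar\chi)$ if $\vec d$ is symmetric with total sum
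$d$, and $\phi=\infty$ otherwise.
\end{enumerate}
The variable $Z_n=Z(U(G_n))$ is a rescaled binomial variable in (ER) and a pair of independent
rescaled multinomial vectors in (F). By Stirling's formula, it satisfies a large deviation principle
with the good rate function $\phi$, and $\frac1n\log\P(Z_n=z_n)\to-\phi(z)$ whenever $z_n\to z$ and
$\P(Z_n=z_n)>0$. Below, $|\cdot|$ is the $\ell^1$ norm and $\Lambda^\pm$ refers to $X_n=U(G_n)$.

\begin{lemma}\label{l:conditioning}
Fix $\mu$ and let $z=Z(\mu)$. If $\deg(\mu)=\infty$ or $\phi(z)=\infty$, then
$\Lambda^\pm(\mu)=-\infty$. Otherwise, let $z_n\to z$ satisfy $\P(Z_n=z_n)>0$, and let
$\Lambda^\pm_c$ be defined by~\eqref{eq:local} under the conditional laws $\P(\,\cdot\,|Z_n=z_n)$.
Then $\Lambda^\pm(\mu)=\Lambda_c^\pm(\mu)-\phi(z)$.
\end{lemma}

\begin{proof}
Fix $L>0$. By~\eqref{eq:edges}, we can choose $A$ so that $G_n$ has more than $An$ edges with
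probability at most $e^{-Ln}$ for large $n$. If $\deg(\mu)<\infty$, we also require
$2A>\deg(\mu)+1$.

\medskip
\textit{First step: $U(G_n)$ locates $Z_n$.}
Define $Z^\Delta$ like $Z$, but count the neighbors of the root only when its degree is at most
$\Delta$. This map is continuous on $\mathcal{P}(\Gs)$, and $Z^\Delta(\mu)\to Z(\mu)$ as
$\Delta\to\infty$. If $\deg(\mu)=\infty$, it follows that every graph on $[n]$ whose empirical
neighborhood distribution is close enough to $\mu$ has more than $An$ edges. Thus
$\Lambda^+(\mu)\le-L$, and $L$ is arbitrary.

Suppose now that $\deg(\mu)<\infty$, and let $\beta\in(0,1)$. Take $\Delta$ so large that
$|Z^\Delta(\mu)-z|<\beta/2$ and that Lemma~\ref{l:approx}(a) holds with $\epsilon=\beta/2$. For small
$\delta'$, we have $|Z^\Delta-z|<\beta/2$ on $B_{\delta'}(\mu)$. Since $n|Z_n-Z^\Delta(U(G_n))|$ is
the sum of the degrees that exceed $\Delta$, we get, for large $n$,
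\begin{equation}\label{eq:locate}
\P\big(U(G_n)\in B_{\delta'}(\mu),\ |Z_n-z|>\beta\big)\le2e^{-Ln}.
\end{equation}
If $\phi(z)=\infty$, then $\P(|Z_n-z|\le\beta)\le e^{-Ln}$ for small $\beta$ and large $n$, and again
$\Lambda^+(\mu)=-\infty$. From now on, $\phi(z)<\infty$.

\medskip
\textit{Second step: nearby counts give nearby laws.}
Fix $\delta\in(0,1)$ and put $q_n=\P(U(G_n)\in B_\delta(\mu)\,|\,Z_n=z_n)$. Let $\eta$ be given by
Lemma~\ref{l:approx} with $\epsilon=\delta/2$. Let $z'$ be a value of $Z_n$ with $|z'-z_n|\le\eta$ and
$|z'-z|\le1$. We couple the laws of $G_n$ given $Z_n=z_n$ and given $Z_n=z'$.

In (ER), they are the laws of $G_{n,m}$ and $G_{n,m'}$, with $m,m'\le An$ and $|m-m'|\le\eta n$. In
(F), each is obtained from $G_{n,m_n}$ by distributing a fixed list of vertex marks and a fixed list
of unordered pairs of edge marks in uniformly random order, and then orienting the pairs with fair
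coins. The lists for $z_n$ and $z'$ can be arranged to differ in at most $n|z'-z_n|\le\eta n$ places,
and we use the same orders and coins for both. In either setting, Lemma~\ref{l:approx}(b) gives, for
large $n$ and uniformly in $z'$,
\begin{equation}\label{eq:stable}
\P\big(U(G_n)\in B_{\delta/2}(\mu)\,\big|\,Z_n=z'\big)\le q_n+e^{-Ln}.
\end{equation}

\medskip
\textit{Third step: conclusion.}
Given $\gamma>0$, choose $\beta<\min\{\eta/2,1\}$ so small that
$\P(|Z_n-z|\le\beta)\le e^{-n(\phi(z)-\gamma)}$ for large $n$. Then choose $\delta'\le\delta/2$ as
in~\eqref{eq:locate}. Summing~\eqref{eq:stable} over the values $z'$ within $\beta$ of $z$, we obtain,
for large $n$,
\[
\P\big(U(G_n)\in B_{\delta'}(\mu)\big)\le e^{-n(\phi(z)-\gamma)}q_n+3e^{-Ln}.
\]
In the other direction, $\P(U(G_n)\in B_\delta(\mu))\ge\P(Z_n=z_n)\,q_n$. Take upper or lower
exponential rates in these two inequalities, let $L\to\infty$ and $\gamma\to0$, and finally let
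$\delta\to0$.
\end{proof}

\subsection{Erd\H{o}s-R\'enyi random graph with i.i.d.\ marks}

Apply Lemma~\ref{l:conditioning} in setting (ER). If $\deg(\mu)<\infty$, take $z_n=2m_n/n$ with
$m_n=\lfloor n\deg(\mu)/2\rfloor$. The conditional law of $G_n$ is that of $G_{n,m_n}$, so
Section~\ref{s:main} gives $\Lambda_c^\pm(\mu)=-\bar I^u_{\deg(\mu)}(\mu)$. Hence, for every $\mu$,
both $-\Lambda^+(\mu)$ and $-\Lambda^-(\mu)$ equal the right-hand side of~\eqref{eq:er}. Hypothesis
(ii) of Lemma~\ref{l:criterion} follows from \eqref{eq:edges}, \eqref{eq:close1}, and (U2). This proves
the large deviation principle in Theorem~\ref{t:er}, together with~\eqref{eq:er}.

\subsection{The case of discrete marks}

Let $\Theta$ and $\Xi$ be finite. We show that $\bar I^u_d=I^u_d$, which by~\eqref{eq:er} also gives
$\bar I^{\rm ER}_d=I^{\rm ER}_d$. For $d=0$, we may take $m_n=0$, and the claim is Sanov's theorem for
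a finite alphabet.

For $d>0$, apply Lemma~\ref{l:conditioning} in setting (F). If $\deg(\mu)=\infty$ or
$\phi(Z(\mu))=\infty$, both functions are infinite at $\mu$. Otherwise, take any adapted sequence
$z_n\to Z(\mu)$ and let $m_n$ be the corresponding number of edges. This choice of $m_n$ is allowed
because $\bar I^u_d$ does not depend on the sequence. Adaptedness and $\phi(Z(\mu))<\infty$ ensure
that $\P(Z_n=z_n)>0$. The probability that $G_n$ equals a given marked graph depends only on its mark
counts, so the conditional law of $G_n$ is uniform on $\mathcal{G}_n(z_n)$. By
Section~\ref{s:bc}, $-\Lambda^+_c(\mu)=I_{\vec{\deg}(\mu),\Pi(\mu)}(\mu)$. Therefore
\[
\bar I^u_d(\mu)=I_{\vec{\deg}(\mu),\Pi(\mu)}(\mu)+\phi(Z(\mu))=I^u_d(\mu).
\]
Taking $\nu$ and $\chi$ uniform, this also shows that $\Sigma_{\vec{\deg}(\mu),\Pi(\mu)}(\mu)$ does not
depend on the adapted sequence.

\subsection{The general case}

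Let $G_n$ be either of the two models. Write $\bar I$ for its rate function and $I^k$ for the
corresponding function $I^{u,k}_d$ or $I^{{\rm ER},k}_d$. The laws of rooted graphs with marks in
$\pi_k(\Theta)$ and $\pi_k(\Xi)$ form a closed subset of $\mathcal{P}(\Gs)$. By the previous
subsection, $U(G^k_n)$ thus satisfies a large deviation principle in $\mathcal{P}(\Gs)$ with rate
function $I^k$.

Fix $\mu$, $\delta\in(0,1)$, and $L>0$, and write $B_\delta=B_\delta(\mu)$. By \eqref{eq:close2}
and~\eqref{eq:edges}, for large $k$ and $n$, the measures $U(G_n)$ and $U(G_n^k)$ are within $\delta$
of each other except with probability $2e^{-Ln}$. Compare the lower bound for one of them on
$B_\delta$ with the upper bound for the other on the closure of $B_{2\delta}$. For large $k$, this
gives
\[
\inf_{B_\delta}\bar I\ge\min\Big\{L,\inf_{B_{3\delta}}I^k\Big\}
\qquad\text{and}\qquad
\inf_{B_\delta}I^k\ge\min\Big\{L,\inf_{B_{3\delta}}\bar I\Big\}.
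\]
Letting $k\to\infty$ and then $L\to\infty$, we obtain
\[
\inf_{B_{3\delta}}\bar I\le\limsup_{k\to\infty}\inf_{B_\delta}I^k\le\inf_{B_{\delta/3}}\bar I .
\]
By lower semicontinuity, both ends converge to $\bar I(\mu)$ as $\delta\to0$. This
is~\eqref{eq:limit}, and the proofs of Theorems~\ref{t:uniform} and~\ref{t:er} are complete.\qed

\appendix

\section{Additional lemmas}\label{app}

Both lemmas below are standard.

\begin{lemma}\label{l:binomial}
Suppose that each of $r$ events has conditional probability at most $q\le1$, given the outcomes of the
previous ones. Then at least $x$ of them occur with probability at most $2^rq^x$.
\end{lemma}

\begin{proof}
Any $\lceil x\rceil$ given events all occur with probability at most $q^x$, and there are at most
$2^r$ ways of choosing them.
\end{proof}

\begin{lemma}\label{l:criterion}
Let $X_n$ be random elements of $\mathcal{P}(\Gs)$. Suppose that
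\begin{enumerate}[(i)]
\item $\Lambda^+(\mu)=\Lambda^-(\mu)$ for every $\mu$;
\item for all $L>0$ and $\epsilon\in(0,1)$, there is a compact set $K$ such that
$\P(\dLP(X_n,K)>\epsilon)\le e^{-Ln}$ for all large $n$.
\end{enumerate}
Then $X_n$ satisfies a large deviation principle with the good rate function $-\Lambda^+$.
\end{lemma}

\begin{proof}
By~\cite[Theorem 4.1.11]{dz}, hypothesis (i) implies that $-\Lambda^+$ is a rate function for which
the lower bound holds on open sets and the upper bound holds on compact sets.
By~\cite[Lemma 1.2.18]{dz}, if the sequence is also exponentially tight, then the upper bound extends
to closed sets and the rate function is good.

To check exponential tightness, fix $L$. For each $j\ge2$, choose a compact set $K_j$ with
$\P(\dLP(X_n,K_j)>1/j)\le e^{-(L+j)n}$ for all $n$. This is possible by (ii), since the finitely many
remaining laws are tight. The set $\bigcap_{j\ge2}\{\mu:\dLP(\mu,K_j)\le1/j\}$ is closed and totally
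bounded, hence compact, and $X_n$ lies outside it with probability at most $e^{-Ln}$.
\end{proof}

\end{document}
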